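\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}

\def\D{{\mathbb D}} \def\T{{\mathbb T}} \def\C{{\mathbb C}}
\def\ch{{\mathcal H}} \def\cd{{\mathcal D}} \def\cc{{\mathcal C}}
\def\f{\phi} \def\g{\gamma} \def\om{\omega} \def\e{\varepsilon}
\def\z{\zeta} \def\de{\delta} \def\ka{\kappa}
\def\cD{\overline{\D}}
\DeclareMathOperator{\re}{Re}

\newtheorem{prop}{\sc Proposition}
\newtheorem{lem}[prop]{\sc Lemma}
\newtheorem{thm}[prop]{\sc Theorem}
\newtheorem{cor}[prop]{\sc Corollary}

\begin{document}
\title[Isometric weighted composition operators]{Rigidity and flexibility of isometric weighted composition operators on spaces of analytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47B33, 46E22, 46B04, 30H20}
\keywords{Weighted composition operator, isometry, weighted Hardy space, Bergman space, Dirichlet space, counting function.}

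\begin{abstract}
We prove that every isometric weighted composition operator on the space with reproducing kernel $(1-\overline wz)^{-\g}$, $\g>0$, is unitary if and only if $1<\g<2$. This follows from three general theorems on weighted Hardy spaces. For a class of Bergman weights that blow up at the boundary, all such isometries are surjective. For Bergman weights that decay regularly, and for a class of Dirichlet weights, they are generic among the operators satisfying an obvious necessary inequality. As a consequence, the Bergman space $A^p_\alpha$, $1\le p<\infty$, $p\neq2$, has a non-surjective linear isometry exactly when $\alpha\ge0$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Weighted composition operators}
An analytic function $F$ in the unit disk $\D$ and an analytic self-map $\f$ of $\D$ determine the \emph{weighted composition operator} (WCO) $W_{F,\f}f=F\cdot(f\circ\f)$. When $F\equiv1$ it is the composition operator $C_\f$. For $p\ne2$, every linear isometry of the Hardy space $H^p$ or of the weighted Bergman space $A^p_\alpha$ into itself is a WCO, by theorems of Forelli \cite{F} and Kolaski \cite{K}. For $p=2$, the isometric WCOs are the isometries that respect the function-theoretic structure of the space.

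\subsection{Isometric and unitary operators}
Let $\ch_\g$, $\g>0$, be the Hilbert space with reproducing kernel $(1-\overline wz)^{-\g}$. Le \cite{L} showed that the unitary WCOs on $\ch_\g$ are those in which $\f$ is a disk automorphism and $F=\mu(\f')^{\g/2}$, $|\mu|=1$. Mart\'in, Mas and Vukoti\'c \cite{MMV} proved that on an arbitrary weighted Hardy space a co-isometric WCO is unitary. They also proved that, outside the family $\ch_\g$, it is \emph{trivial}: $\f$ is a rotation and $F$ is a unimodular constant. Hartz and Tornes \cite{HT} extended this to the ball.

The paper \cite{MMV} ends with the problem of understanding the \emph{isometric} WCOs on these spaces, and notes that no analogue of its formula for $F$ in terms of $\f$ is in sight. The first thing to decide is whether an isometric WCO must again be unitary. This fails on the Hardy space $\ch_1$ and on the Bergman space $\ch_2$, so one might expect it to fail in between.

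\subsection{Some earlier results}
Kolaski \cite{K} for $p\ne2$, and Zorboska \cite{Z} for $p=2$, characterized the isometric WCOs on $A^p_\alpha$ by the condition that $\f$ transport a certain measure onto the standard one. Examples on $A^2$ can also be found in \cite{CP}. To our knowledge, it has not been determined for which $\alpha$ this condition has solutions other than automorphisms. Allen, Heller and Pons \cite{AHP} proved that it has none in the special case $F=\f'$, $\f(0)=0$, $\alpha=p-2$, $1<p<2$.

The isometric composition operators on the Dirichlet space were described in \cite{MV}. Han and Zhou \cite{HZ} obtained partial results for the Dirichlet spaces with weight $(1-|z|^2)^\alpha$. It was announced in \cite{ST} that for $\alpha\ne0$ only rotations occur. Theorem~\ref{thm-dir} below shows that this cannot hold when $0<\alpha<1$.

\subsection{Statement of the main result}
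Theorem~\ref{thm-main} answers the question on the whole scale $\ch_\g$.
\begin{itemize}
\item If $1<\g<2$, every isometric WCO is unitary, and so is given by Le's formula.
\item If $\g>2$, the symbols $\f$ of isometric WCOs are dense among all analytic self-maps of $\D$.
\item If $0<\g<1$, every univalent self-map fixing the origin is a limit of symbols of isometric \emph{unweighted} composition operators.
\end{itemize}
Thus rigidity holds exactly in the open interval between the Hardy and Bergman spaces.

Each of the three statements is a case of a theorem about a large class of weights (Theorems~\ref{thm-rigid}, \ref{thm-berg} and~\ref{thm-dir}). The last two of these show that isometry places no local restriction on the symbols beyond an evident inequality. We also determine the spaces $A^p_\alpha$ all of whose linear isometries are surjective (Corollary~\ref{cor-banach}). Finally, we show that for $\alpha>0$ the space $A^p_\alpha$ contains an isometric copy of the $p$-Bergman space of any plane domain with any positive, continuous, integrable weight.

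\subsection{Some remarks}
All the proofs concern an equation of the form $\sum_{\f(z)=w}u(z)=\om(w)$. When the weight blows up at the boundary, summation over preimages commutes with the Laplacian, and this forces $\f$ to be an automorphism. For general weights the last step is in the spirit of Calabi's extension theorem \cite{C}. When the weight vanishes at the boundary, we solve the equation by attaching small disks to the Riemann surface of $\f$.

The idea of prescribing a counting function by repeatedly enlarging a Riemann surface comes from the solutions of Rudin's orthogonality problem by Sundberg \cite{S} and Bishop \cite{B}. Bishop embedded the Bergman space isometrically in $H^2$ in this way. Those constructions concern the weight $\log(1/|z|)$, for which Jensen's formula computes the counting function, and we do not use their results. Passing from strict subsolutions to solutions by Baire's theorem is a familiar device in the theory of differential inclusions.

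\section{The spaces and their counting functions}

\subsection{Weighted Hardy spaces of Bergman and Dirichlet type}
We write $\T=\partial\D$ and $t(z)=\log(1/|z|)$. Area measure $dA$ is normalized so that $\D$ has area one. A \emph{weight} is a radial integrable function $\om(z)=\Phi(t(z))$ that is positive and continuous in $\D\setminus\{0\}$. The spaces $A^p_\om$, $0<p<\infty$, and $\cd_\om$ consist of the analytic functions for which
$$
\|f\|_{A^p_\om}^p=\int_\D|f|^p\om\,dA\,,\qquad
\|f\|_{\cd_\om}^2=|f(0)|^2+\int_\D|f'|^2\om\,dA
$$
are finite, respectively. For $A^p_\om$ we assume that $\om$ is positive and continuous at $0$ as well.

Both $\cd_\om$ and, after multiplying $\om$ by a constant, $A^2_\om$ are weighted Hardy spaces in the sense of \cite{MMV}. The weight $(\alpha+1)(1-|z|^2)^\alpha$, $\alpha>-1$, gives $A^p_\alpha$, and $\ch_\g=A^2_{\g-2}$ for $\g>1$. For $0<\g<1$ we have $\ch_\g=\cd_\om$ with
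\begin{equation}\label{eq-Hg}
\Phi(t)=2\int_0^t(1-e^{-2x})^{\g-1}\,dx\,.
\end{equation}
Indeed, for $n\ge1$ this weight gives $\|z^n\|^2=n\int_0^\infty e^{-2nt}\Phi'(t)\,dt=n!\,\Gamma(\g)/\Gamma(n+\g)$.

We shall use two classes of weights that vanish on $\T$.
\begin{itemize}
\item[\textbf{(B)}] $\om$ is continuous in $\D$, does not increase with $|z|$, tends to $0$ as $|z|\to1$, and $\Phi(2t)\le C\Phi(t)$ for all $t>0$.
\item[\textbf{(D)}] $\om$ decreases strictly with $|z|$, and there are $0<\ka_1\le\ka_2<1$ and $C\ge1$ such that
$$
C^{-1}(t/s)^{\ka_2}\le\Phi(t)/\Phi(s)\le C(t/s)^{\ka_1}\,,\qquad 0<t\le s\le1\,.
$$
\end{itemize}
The weight $(1-|z|^2)^\alpha$ satisfies (B) for $\alpha>0$ and (D) for $0<\alpha<1$. The weight \eqref{eq-Hg} satisfies (D) for $0<\g<1$. In both classes we set $\Phi(0)=0$.

\subsection{Sums over preimages}
For a non-constant analytic function $\f$ in $\D$ and a continuous $u\colon\D\to[0,\infty]$, put
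$$
T_\f u(w)=\sum_{\f(z)=w}u(z)\,,
$$
counting multiplicities. Then $T_{\f\circ\theta}=T_\f T_\theta$, and for Borel functions $h\ge0$,
\begin{equation}\label{eq-cov}
\int_\D(h\circ\f)\,u\,|\f'|^2\,dA=\int_\C h\,T_\f u\,dA\,.
\end{equation}
By Rouch\'e's theorem $T_\f u$ is lower semicontinuous. Hence, if $V$ is continuous and $T_\f u\le V$ almost everywhere, the inequality holds everywhere. In particular, $u\le V\circ\f$.

\begin{lem}\label{lem-cont}
Let $\f_n\to\f$ locally uniformly in $\D$, where these functions are non-constant, uniformly bounded, and take each value at most $N$ times. If $u\ge0$ is continuous in $\cD$ and vanishes on $\T$, then $T_\f u$ is continuous and $T_{\f_n}u\to T_\f u$ uniformly in $\C$.
\end{lem}
\begin{proof}
It suffices to show that $T_{\f_n}u(w_n)\to T_\f u(w)$ whenever $w_n\to w$. Given $\eta>0$, choose $r<1$ so that $u<\eta$ for $|z|\ge r$ and $\f\ne w$ for $|z|=r$. By Hurwitz's theorem, the roots of $\f_n=w_n$ in $r\D$ converge, with multiplicities, to those of $\f=w$. The other roots contribute at most $N\eta$ to either sum.
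\end{proof}

\subsection{A criterion for isometry}
Given $p$ and $\om$, we associate with $F\not\equiv0$ and a non-constant $\f$ the functions
\begin{equation}\label{eq-gu}
g=|F|^p/|\f'|^2\,,\qquad u=g\,\om\,.
\end{equation}
Near any point $z_0$, the function $g$ is a real power of $|z-z_0|$ times the exponential of a harmonic function. So $g$ is continuous with values in $[0,\infty]$, and $\log g$ is subharmonic if $g$ is everywhere finite.

The next criterion is essentially that of \cite{K,Z}. We include the short proof.

\begin{prop}\label{prop-crit}
$W_{F,\f}$ is an isometry of $A^p_\om$ if and only if $F\not\equiv0$, $\f$ is non-constant, and $T_\f u=\om$ almost everywhere in $\D$.
\end{prop}
\begin{proof}
Sufficiency follows from \eqref{eq-cov}. Conversely, let $\nu$ be the image of the measure $|F|^p\om\,dA$ under $\f$. Testing the isometry on $(1+\e P)^{2/p}$, with $P$ a polynomial and $\e$ small, and comparing the coefficients of $\e^2$, gives $\int|P|^2d\nu=\int|P|^2\om\,dA$. Polarization and the Stone--Weierstrass theorem yield $\nu=\om\,dA$. Thus $F\not\equiv0$ and $\f$ is non-constant, and \eqref{eq-cov} shows that $\nu$ has density $T_\f u$.
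\end{proof}

\section{Isometric WCOs}

\subsection{Statement of the main theorems}
Spaces of symbols always carry the topology of locally uniform convergence in $\D$.

\begin{thm}\label{thm-main}
Let $\g>0$. Every isometric WCO on $\ch_\g$ is unitary if and only if $1<\g<2$. Moreover:
\begin{itemize}
\item[(a)] If $1<\g<2$, then $W_{F,\f}$ is an isometry if and only if $\f$ is a disk automorphism and $F=\mu(\f')^{\g/2}$ with $|\mu|=1$.
\item[(b)] If $\g>2$, every analytic self-map of $\D$ is a limit of maps $\f$ for which some $W_{F,\f}$ is an isometry.
\item[(c)] If $0<\g<1$, every univalent self-map of $\D$ fixing $0$ is a limit of maps $\f$ for which $C_\f$ is an isometry.
\end{itemize}
\end{thm}

\begin{cor}\label{cor-banach}
Let $1\le p<\infty$, $p\ne2$, and $\alpha>-1$. Every linear isometry of $A^p_\alpha$ into itself is surjective if and only if $\alpha<0$.
\end{cor}

These will be deduced from the following three results.

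\begin{thm}\label{thm-rigid}
Let $W_{F,\f}$ be an isometry of $A^p_\om$, where either
\begin{itemize}
\item[(a)] $0<p<\infty$ and $\om(z)=(1-|z|^2)^\alpha$ with $-1<\alpha<0$, or
\item[(b)] $p=2$ and the weight has the form $\om(z)=\sum_{k\ge0}c_k|z|^{2k}$ with $c_k\ge0$, $c_0c_1>0$ and $\sum c_k=\infty$.
\end{itemize}
Then $\f$ is a disk automorphism and $W_{F,\f}$ is surjective. In case \textup{(a)}, $F=\mu(\f')^{(2+\alpha)/p}$ with $|\mu|=1$.
\end{thm}

By \cite{MMV}, it follows that in case (b) all isometric WCOs are trivial unless the normalized space is one of the $\ch_\g$. An example is the weight $1+\log\frac1{1-|z|^2}$.

\begin{thm}\label{thm-berg}
Let $\om$ satisfy \textup{(B)} and let $0<p<\infty$. Let $\tau$ be a positive, continuous, integrable function on a domain $\Omega\subset\C$, and let $A^p_\tau(\Omega)$ be the space of analytic functions in $L^p(\Omega,\tau\,dA)$. Let $\cc$ be the set of pairs $(F,\f)$ of analytic functions such that $F\not\equiv0$, $\f\colon\D\to\Omega$ is non-constant, and $T_\f u\le\tau$ almost everywhere.

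Then the pairs for which $W_{F,\f}\colon A^p_\tau(\Omega)\to A^p_\om$ is an isometry form a dense $G_\de$ subset of $\cc$. Their symbols $\f$ are dense among all analytic maps of $\D$ into $\Omega$.
\end{thm}

\begin{thm}\label{thm-dir}
Let $\om$ satisfy \textup{(D)}. Let $\cc$ be the set of analytic self-maps $\f$ of $\D$ that have a simple zero at $0$, have no other zeros, and satisfy $T_\f\om\le\om$ almost everywhere. Then $\cc$ contains all univalent self-maps fixing $0$, and the maps for which $C_\f$ is an isometry of $\cd_\om$ form a dense $G_\de$ subset of $\cc$.
\end{thm}

\subsection{Weights that blow up at the boundary}
Throughout this subsection, $\om(z)\to\infty$ as $|z|\to1$ and $W_{F,\f}$ is an isometry of $A^p_\om$. By Proposition~\ref{prop-crit} and semicontinuity,
\begin{equation}\label{eq-gbound}
g(z)\le\om(\f(z))/\om(z)\,,\qquad z\in\D\,.
\end{equation}
In particular, $\log g$ is subharmonic.

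\begin{lem}\label{lem-max}
Let $0<r<1$ and $U=\f^{-1}(r\D)$. If a subharmonic function $s$ in $U$ is bounded above and $\limsup s\le0$ at every point of $\partial U\cap\D$, then $s\le0$.
\end{lem}
\begin{proof}
By \eqref{eq-gbound}, $g\le C$ in $U$ for some $C$, and $g(z)\to0$ as $|z|\to1$ within $U$. For $\e>0$, the subharmonic function $s+\e\log(g/C)$ therefore has upper limit at most $0$ at every point of $\partial U$, so it is non-positive. Letting $\e\to0$ gives $s\le0$ off the discrete zero set of $g$, and hence everywhere.
\end{proof}

\begin{lem}\label{lem-lap}
Let $v\ge0$ be continuous and subharmonic in $\D$, and let $\lambda=\Delta v$ be its Riesz measure. Suppose that $T_\f v=V$ almost everywhere, where $V$ is continuous in $\D$. Then
$$
\int_\D V\,\Delta f\,dx\,dy=\int_\D f\circ\f\,d\lambda\,,\qquad f\in C_c^\infty(\D)\,.
$$
\end{lem}
\begin{proof}
Choose $r<1$ with three properties: $f$ is supported in $r\D$, the circle $\Gamma=r\T$ contains no critical value of $\f$, and $T_\f v=V$ almost everywhere on $\Gamma$. Put $U=\f^{-1}(r\D)$. The set $\Sigma=\partial U\cap\D=\f^{-1}(\Gamma)$ is a locally finite union of analytic arcs, with $U$ lying on one side. Since $v\le V\circ\f$, the function $v$ is bounded in $U$.

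Let $G(z,\z)$ be the Green function of $U$, defined componentwise and normalized so that $-\Delta_\z G$ is the unit mass at $z$. Let $\partial_n$ be the inner normal derivative. The restriction to $\Sigma$ of harmonic measure at $z$ is $\partial_nG(z,\cdot)\,ds$. Integrating $v$ against it gives a bounded harmonic function of $z$ with boundary values $v$ on $\Sigma$. By Lemma~\ref{lem-max}, this function is the least harmonic majorant of $v$ in $U$. The Riesz decomposition (see \cite[Chapter~4]{R}) thus reads
\begin{equation}\label{eq-PJ}
v(z)+\int_UG(z,\z)\,d\lambda(\z)=\int_\Sigma v(\z)\,\partial_nG(z,\z)\,ds(\z)\,,\qquad z\in U\,.
\end{equation}

Take $0\le k\in C_c^\infty(r\D)$ and let $K$ solve $-\Delta K=k$ in $r\D$, with $K=0$ on $\Gamma$. The function $K\circ\f\ge0$ is bounded in $U$, vanishes on $\Sigma$, and satisfies $-\Delta(K\circ\f)=\widetilde k$, where $\widetilde k=(k\circ\f)|\f'|^2$. Its greatest harmonic minorant vanishes by Lemma~\ref{lem-max}. Hence
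$$
K(\f(\z))=\int_UG(z,\z)\,\widetilde k(z)\,dx\,dy\,.
$$
Near a point of $\Sigma$ we have $\widetilde k=0$, so there the integrands are non-negative harmonic functions of $\z$ vanishing on $\Sigma$. By Schwarz reflection we may take $\partial_n$ under the integral sign.

Now multiply \eqref{eq-PJ} by $\widetilde k$, integrate over $U$, and substitute $w=\f(z)$ in the first and last terms. We obtain
$$
\int_{r\D}Vk\,dx\,dy+\int_UK\circ\f\,d\lambda=\int_\Gamma V\,\partial_nK\,ds<\infty\,.
$$
Write $-\Delta f=k_1-k_2$ with $k_1,k_2$ of this kind. Then $K_1-K_2=f$, which vanishes near $\Gamma$. Subtracting the two identities proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-rigid}]
(a) Put $Q=(1-|\f|^2)/(1-|z|^2)$ and $v=gQ^{-\alpha}=u/(\om\circ\f)$. Then $T_\f v=1$ almost everywhere. By the Schwarz--Pick lemma,
$$
\Delta\log Q=\frac4{(1-|z|^2)^2}-\frac{4|\f'|^2}{(1-|\f|^2)^2}\ge0\,.
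$$
Since $\alpha<0$, the functions $\log v$ and $v$ are subharmonic. Lemma~\ref{lem-lap} with $V\equiv1$ shows that the Riesz measure of $v$ is zero. At any point where $F\f'\ne0$ we therefore have
$$
0=\Delta v\ge v\,\Delta\log v=-\alpha\,v\,\Delta\log Q\ge0\,.
$$
So equality holds in the Schwarz--Pick lemma, and $\f$ is an automorphism.

(b) The $\ell^2$-valued function $e(z)=(\sqrt{c_k}\,z^k)_{k\ge0}$ is analytic in $\D$, and $\|e\|^2=\om$. Define
$$
\Psi_0=(F/\f')\,e\,,\qquad\Psi_{m+1}=\Psi_m'/\f'\,.
$$
We claim that each $\Psi_m$ is analytic in $\D$ and that
\begin{equation}\label{eq-ind}
T_\f\big(\|\Psi_m\|^2\big)=\|e^{(m)}\|^2\quad\text{almost everywhere.}
\end{equation}
By semicontinuity, \eqref{eq-ind} implies $\|\Psi_m\|\le\|e^{(m)}\circ\f\|$, so it rules out poles of $\Psi_m$. For $m=0$, \eqref{eq-ind} is Proposition~\ref{prop-crit}. If it holds for $m$, apply Lemma~\ref{lem-lap} to $v=\|\Psi_m\|^2$. Since $\Delta v=4|\f'|^2\|\Psi_{m+1}\|^2$ and $\Delta\|e^{(m)}\|^2=4\|e^{(m+1)}\|^2$, formula \eqref{eq-cov} gives \eqref{eq-ind} for $m+1$. This proves the claim.

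Let $\psi$ be any local inverse of $\f$, defined near a point $w_0$. Then
$$
\|(\Psi_0\circ\psi)^{(m)}(w_0)\|=\|\Psi_m(\psi(w_0))\|\le\|e^{(m)}(w_0)\|\,,\qquad m\ge0\,.
$$
Hence $\Psi_0\circ\psi$ extends analytically, with values in $\ell^2$, to the disk $D_0=\{|w-w_0|<1-|w_0|\}$. Its coordinates are $\sqrt{c_k}\,H\psi^k$, where $H=(F/\f')\circ\psi\not\equiv0$. As $c_0c_1>0$, the function $H$ extends analytically and $\psi$ extends meromorphically to $D_0$, and these formulas for the coordinates persist.

Since $\sum c_k=\infty$, we must have $|\psi|<1$ wherever $H\ne0$. So $\psi$ is analytic and maps $D_0$ into $\D$, and $\f\circ\psi$ is the identity there. Consequently, local inverses of $\f$ can be continued along every path in $\D$. The monodromy theorem provides an analytic $\psi\colon\D\to\D$ such that $\f\circ\psi$ is the identity. The map $\psi\circ\f$ is the identity on an open set, hence on $\D$. Thus $\f$ is an automorphism.

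In both cases Proposition~\ref{prop-crit} now says that $|F|^p\om=|\f'|^2\,(\om\circ\f)$. So $F$ has no zeros, and every $f\in A^p_\om$ is the image of $(f/F)\circ\f^{-1}\in A^p_\om$. In case (a) the same identity becomes $|F|^p=|\f'|^{2+\alpha}$.
\end{proof}

\subsection{Weights that vanish at the boundary: attaching a disk}
We prove Theorems~\ref{thm-berg} and~\ref{thm-dir} together, and refer to their settings as Case~B and Case~D. In Case~D we put
$$
\Omega=\D\setminus\{0\},\qquad\tau=\om,\qquad p=2,\qquad F=\f',
$$
so that $u=\om$. In both cases the \emph{mass} of an element of $\cc$ is
$$
m=\int_\D|F|^p\om\,dA=\int_\Omega T_\f u\,dA\le m_0:=\int_\Omega\tau\,dA\,.
$$
If $m=m_0$, then $T_\f u=\tau$ almost everywhere, and the operator in question is an isometry by \eqref{eq-cov}. Conversely, an isometry has $m=m_0$, as one sees by testing on $f=1$ in Case~B and on $f=z$ in Case~D.

Call an element of $\cc$ \emph{regular} if
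\begin{itemize}
\item $F$ and $\f$ are analytic in a neighborhood of $\cD$, $\f'\ne0$ on $\T$, and $\f(\T)\subset\Omega$;
\item the \emph{deficit} $E=\tau-T_\f u$ is strictly positive in $\Omega$.
\end{itemize}
For a regular element, $g$ is finite and continuous in $\cD$, and $E$ is continuous in $\Omega$ by Lemma~\ref{lem-cont}. In Case~D the weight may be unbounded at $0$. However, by the Schwarz lemma the preimages of points with $|w|\ge\rho$ satisfy $|z|\ge\rho$. So Lemma~\ref{lem-cont}, applied to a truncation of $\om$, remains valid on each set $\{|w|\ge\rho\}$, $\rho>0$.

We shall modify $\f$ near the point $1$, at a small scale $\de>0$, using the coordinate
$$
Z=(1-z)/\de\,.
$$
Note that $\re Z\ge0$ on $\cD$.

\begin{lem}\label{lem-disk}
Let $\f$ be analytic near $\cD$, with $\f'\ne0$ on $\T$. Let $c=\f(1)$ and $b\ne0$. Choose $\e$ with $\e^2=b\de/\f'(1)$ and $\re\e\ge0$, and put
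$$
q_\de(z)=1+\frac{\e}{1+\de-z}\,,\qquad\f_\de(z)=\f(0)+\int_0^z\f'(x)\,q_\de(x)^2\,dx\,.
$$
Then $q_\de$ is analytic and zero-free near $\cD$, and the following hold as $\de\to0$:
\begin{itemize}
\item[(i)] $\f_\de(z)-\f(z)-b/(1+Z)\to0$ uniformly in $\cD$;
\item[(ii)] $\f_\de(1-\de Z)\to c+b/(1+Z)$ locally uniformly in $\{\re Z>-1\}$;
\item[(iii)] $\f_\de$ takes each value at most $N$ times in $\D$, where $N$ does not depend on $\de$.
\end{itemize}
\end{lem}
\begin{proof}
The pole $1+\de$ and the zero $1+\de+\e$ of $q_\de$ both have real part greater than $1$. Along any radius of $\D$, the integral of $|1+\de-x|^{-1}$ is $O(\log(1/\de))$. Also, $\f'(x)-\f'(1)=O(|1+\de-x|)$ in $\cD$. Expanding $q_\de^2$ therefore gives
$$
\f_\de(z)-\f(z)=\frac{\e^2\f'(1)}{1+\de-z}+O\big(\sqrt\de\,\log(1/\de)\big)\,,
$$
which is (i). The $Z$-derivative of $\f_\de(1-\de Z)$ is
$$
-\f'(1-\de Z)\Big(\sqrt\de+\frac{\e}{\sqrt\de\,(1+Z)}\Big)^2\longrightarrow-\frac b{(1+Z)^2}\,.
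$$
Together with (i) at $Z=0$, this proves (ii).

For (iii), suppose that $w\notin\f_\de(\T)$ is taken $n$ times. The boundary curve winds $n$ times around $w$, so it meets each line through $w$ at least $2n$ times. By Rolle's theorem, its tangent is parallel to each line at least $2n$ times. Integrating over all directions, we see that the total variation of $\arg(z\f'q_\de^2)$ along $\T$ is at least $2\pi n$. On the other hand, the argument of $z-a$ has total variation at most $2\pi$ on $\T$ when $|a|>1$. So $2\pi n$ is at most $10\pi$ plus the total variation of $\arg\f'$. Values $w\in\f_\de(\T)$ are handled by lower semicontinuity.
\end{proof}

The map $Z\mapsto c+b/(1+Z)$ sends the right half-plane onto the disk with diameter $[c,c+b]$. Thus $\f_\de$ covers a new disk, attached to the old surface at $c$. The preimage of that disk is very close to $\T$, so it contributes almost nothing to the counting function. We correct this next.

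\subsection{Giving weight to the attached disk}
Fix a regular element with $F(1)\ne0$, and let $\f_\de$ be as in Lemma~\ref{lem-disk}. We define new symbols $(\widetilde F,\widetilde\f)$ and a function $u_\de$ by
\begin{align*}
&\widetilde\f=\f_\de\,,\quad\widetilde F=F\,q_\de^{4/p}\,k_\de\,,\quad u_\de=u\,|k_\de|^p&&\text{in Case B,}\\
&\widetilde\f=\f_\de\circ\theta_\de\,,\quad\widetilde F=\widetilde\f\,'\,,\quad u_\de=T_{\theta_\de}\om&&\text{in Case D.}
\end{align*}
Here $k_\de$ and $\theta_\de\colon\D\to\D$ are analytic near $\cD$ and are still to be chosen. The power of $q_\de$ is the branch that is close to $1$ at the origin. If $\widetilde u$ and $\widetilde m$ correspond to the new symbols, then in both cases
\begin{equation}\label{eq-new}
T_{\widetilde\f}\,\widetilde u=T_{\f_\de}u_\de\,,\qquad\widetilde m=\int_\D u_\de\,|\f_\de'|^2\,dA\,.
\end{equation}

\begin{lem}\label{lem-amp}
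There are constants $R_1\ge2$ and $c_0>0$, depending only on $\om$ and $p$, with the following property. For each $A\ge0$ one can choose $k_\de$, respectively $\theta_\de$, so that, as $\de\to0$:
\begin{itemize}
\item[(i)] $k_\de\to1$, respectively $\theta_\de(z)\to z$, locally uniformly, and $u_\de\to u$ pointwise in $\D\setminus\{0\}$;
\item[(ii)] for each $\eta>0$ there is $R$ such that, for small $\de$, we have $u_\de\le u+\eta$ where $|Z|>R$, and $u_\de\le A+\eta$ where $|Z|\le R$;
\item[(iii)] $u_\de\ge c_0A$ on $Q_\de=\{z\colon|Z-R_1|<1\}$ for small $\de$;
\item[(iv)] in Case~D, for small $\de$, we have $\theta_\de(0)=0$, each value $\xi$ with $|\xi|\le\frac12$ is taken by $\theta_\de$ exactly once in $\cD$, and $\widetilde\f\,'\ne0$ on $\T$.
\end{itemize}
For $A=0$ we take $k_\de\equiv1$, respectively $\theta_\de(z)=z$.
\end{lem}

\begin{proof}
For fixed $R$, the function $u$ tends to $0$ uniformly on $\{|Z|\le R\}$ as $\de\to0$. This settles the case $A=0$. Let $A>0$, and let $A'>0$ be a multiple of $A$ to be fixed below. All constants named $C$, $C_j$, $c_j$ or $R_j$ depend only on $\om$ and $p$.

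\smallskip
\emph{Case B.} By the doubling condition there is $\ka>0$ such that $\om(z)\le C(1+|Z|)^\ka\,\Phi(\de)$ for all $z\in\D$ and small $\de$. Take an integer $n>\ka/p$, and put
$$
k_\de=1+\Big(\frac{A'}{g(1)\Phi(\de)}\Big)^{1/p}\frac1{(1+Z)^n}\,,\qquad e_\de=u\,|k_\de-1|^p\,.
$$
On compact subsets of $\D$ we have $|k_\de-1|^p=O(\de^{np-\ka})$, which gives (i). Moreover,
$$
\big|u_\de^{1/p}-u^{1/p}\big|\le e_\de^{1/p}\,,\qquad e_\de(z)\le C_0A'\,\frac{g(z)}{g(1)}\,(1+|Z|)^{\ka-np}\,.
$$
The functions $g$ and $u$ are continuous in $\cD$, so (ii) holds with $A'=A/C_0$.

Take $R_1=2$. On $Q_\de$ we have $t(z)\ge\de/2$ for small $\de$, so $\om\ge\Phi(\de)/C$ there, and $e_\de\ge A'/C$ with a larger $C$. Since $u_\de^{1/p}\ge e_\de^{1/p}-u^{1/p}$ and $u\to0$ uniformly on $Q_\de$, we get (iii).

\smallskip
\emph{Case D.} As $\ka_2<1$, we have $M\Phi(\de/M)\to\infty$ when $M\to\infty$. Let $M=M(\de)$ be the least positive integer with $M\Phi(\de/M)\ge A'$. For small $\de$ we have $M\ge2$, and the monotonicity of $\Phi$ gives
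\begin{equation}\label{eq-M}
A'\le M\Phi(\de/M)\le2A'\,.
\end{equation}
Put $\sigma=\de^2/M$, $\z_j=e^{ij\de/M}$ and $a_j=(1-\sigma)\z_j$ for $1\le j\le M$. Define
$$
B_j(z)=\overline{\z_j}\,\frac{a_j-z}{1-\overline{a_j}z}\,,\qquad B=\prod_{j=1}^MB_j\,,\qquad\Theta(z)=zB(z)\,,\qquad\theta_\de(z)=\Theta(e^{-t_*}z)\,.
$$
Here $t_*\in[\de^{3/2}/M,\,2\de^{3/2}/M]$ is chosen so that $(\f_\de\circ\Theta)'$ has no zeros on the circle $|z|=e^{-t_*}$. Then $\widetilde\f\,'\neq0$ on $\T$.

Let $\xi\in\D\setminus\{0\}$, and from now on let $Z=(1-\xi)/\de$. The equation $\Theta(z)=\xi$ has $M+1$ roots, all in $\D$. The product of their moduli is $|\xi|$. Writing $L=-\log|B|$, we have
\begin{equation}\label{eq-roots}
\sum_{\Theta(z)=\xi}t(z)=t(\xi)\,,\qquad t(z)+L(z)=t(\xi)\ \text{ for each root }z\,.
\end{equation}
Also,
$$
u_\de(\xi)=\sum_{\Theta(z)=\xi}\Phi\big((t(z)-t_*)_+\big)\,.
$$

\emph{Two estimates for $B$.} We have $1-B_j(z)=\sigma(1+\overline{\z_j}z)/(1-\overline{a_j}z)$, and all poles of $B$ lie within $2\de$ of the point $1$. Hence
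\begin{equation}\label{eq-B1}
|B(z)-1|\le\frac{C_1\de^2}{|1-z|}\qquad\text{if }|z|\le2\text{ and }|1-z|\ge4\de\,.
\end{equation}
In particular, $\theta_\de(z)\to z$ locally uniformly. Next, suppose that $4\sigma\le t(z)\le1$, and let $y=1-|z|$. Then $y\ge t(z)/2\ge2\sigma$, so $|z-a_j|\ge|z-\z_j|/2$. The points $\z_j$ are spaced $\de/M$ apart, and so
\begin{equation}\label{eq-B2}
L(z)\le\sum_j\frac{(1-|z|^2)(1-|a_j|^2)}{2|z-a_j|^2}\le8\sigma\sum_j\frac y{|z-\z_j|^2}\le C\sigma\Big(\frac M\de+\frac1y\Big)\le C_2\Big(\de+\frac\sigma{t(z)}\Big).
\end{equation}

\emph{The main root.} Let $R_0=8\max(1,C_1)$ and suppose that $|Z|\ge R_0$. Put $\rho=8C_1\de/|Z|\le\de$. On the disk $|z-\xi|\le\rho|\xi|$ we have $|1-z|\ge|1-\xi|/2\ge4\de$, so \eqref{eq-B1} gives $|\Theta(z)-z|\le\rho|\xi|/2$ there. By Rouch\'e's theorem this disk contains exactly one root $z_0$, which we call the \emph{main} root. It satisfies
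$$
t(\xi)-\rho\le t(z_0)\le t(\xi)\,.
$$
Its contribution to $u_\de(\xi)$ is at most $\om(\xi)$, and tends to $\om(\xi)$ for fixed $\xi$.

We call the other roots \emph{secondary}. If $|Z|<R_0$, all roots are called secondary; in that case $t(\xi)\le2R_0\de$. Let $S$ be the sum of $t(z)$ over the secondary roots. By \eqref{eq-roots}, in either case
\begin{equation}\label{eq-S}
S\le\frac{C_3\,\de}{1+|Z|}\,.
\end{equation}

\emph{The upper bound.} Condition (D) gives $\Phi(t)\le C\Phi(\de/M)(x^{\ka_1}+x^{\ka_2})$ for $t\le1$, where $x=Mt/\de$. There are at most $2M$ secondary roots. For $0<\ka<1$, H\"older's inequality bounds the sum of $x^\ka$ over them by $2M(S/\de)^\ka$. By \eqref{eq-M} and \eqref{eq-S},
$$
u_\de(\xi)\le\om(\xi)+C_4A'(1+|Z|)^{-\ka_1}\,.
$$
With $A'=A/C_4$, this proves (ii) and completes the proof of (i).

\emph{The lower bound.} Let $R_1=R_0+4C_2+5$ and $\xi\in Q_\de$. For small $\de$ we have $(R_1-2)\de\le t(\xi)\le(R_1+2)\de$. If a root has $t(z)\ge\de/M$, then $L(z)\le2C_2\de$ by \eqref{eq-B2}, and therefore $t(z)>t(\xi)/2$ by \eqref{eq-roots}. The main root also has $t(z_0)>t(\xi)/2$, and the first identity in \eqref{eq-roots} allows only one such root. Hence every secondary root has $t(z)<\de/M$.

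Both $1-|z_0|$ and $|1-\overline{a_j}z_0|$ are comparable to $\de$, so
$$
S=L(z_0)\ge\sum_j\frac{(1-|z_0|^2)(1-|a_j|^2)}{2|1-\overline{a_j}z_0|^2}\ge c_1\de\,.
$$
Condition (D) gives $\Phi(t)\ge C^{-1}\Phi(\de/M)\,Mt/\de$ for $t\le\de/M$. Summing over the $M$ secondary roots, we get, for small $\de$,
$$
u_\de(\xi)\ge\frac{M\Phi(\de/M)}{C\de}\,(S-Mt_*)\ge\frac{c_1A'}{2C}\,.
$$
This is (iii).

\emph{Proof of \textup{(iv)}.} Let $0<|\xi|\le\frac12$. A secondary root has $t(z)\le C_3\de$, so $L(z)\ge\frac12$ by \eqref{eq-roots}. Then \eqref{eq-B2} forces $t(z)\le C\sigma$, which is less than $t_*$ for small $\de$. So only the main root lies in the disk $|z|\le e^{-t_*}$. For $\xi=0$ the roots are $0$ and the points $a_j$, and $t(a_j)<t_*$.
\end{proof}

The next lemma combines the two constructions. It is essential that its constant does not depend on the element being modified.

\begin{lem}\label{lem-step}
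There is $c_*\in(0,1)$, depending only on $\om$ and $p$, with the following property. Consider a regular element with deficit $E$ and mass $m$. Let $c\in\f(\T)$ and $b\ne0$. Let $O$ be an open set, with compact closure in $\Omega$, that contains the closed disk with diameter $[c,c+b]$. Let $0\le A<\min_{\overline O}E$, let $X\subset\Omega$ be compact, and let $\eta>0$.

Then there are regular elements, arbitrarily close to the given one, such that
$$
\widetilde E\ge E-A\,\mathbf 1_O-\eta\ \text{ on }X\,,\qquad\widetilde m\ge m+c_*A|b|^2-\eta\,.
$$
If $A=0$, we may also require that $\widetilde\f(\T)$ pass within $\eta$ of $c+b$.
\end{lem}

\begin{proof}
After moving $c$ slightly along $\f(\T)$ and rotating the variable, we may assume that $c=\f(1)$ and $F(1)\ne0$. Take the symbols given by Lemma~\ref{lem-amp}. They converge to $(F,\f)$ as $\de\to0$. When $A=0$, we have $\widetilde\f(1)\to c+b$.

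By Lemma~\ref{lem-disk}(i), for small $\de$ each value $\f_\de(z)$, $z\in\cD$, either lies in $O$ or is uniformly close to $\f(z)$. So the images $\widetilde\f(\cD)$ stay in a fixed compact subset of $\Omega$ in Case~B, and of $\D$ in Case~D.

Given $\eta'>0$, choose $R$ as in Lemma~\ref{lem-amp}(ii). By Lemma~\ref{lem-disk}(ii) and Hurwitz's theorem, for small $\de$ the map $\f_\de$ is injective on $\{z\in\cD\colon|Z|\le R\}$ and sends this set into $O$. Together with Lemma~\ref{lem-disk}(iii) and \eqref{eq-new}, this yields
$$
T_{\widetilde\f}\,\widetilde u\le T_{\f_\de}u+N\eta'+A\,\mathbf 1_O\,.
$$
By Lemma~\ref{lem-cont}, $T_{\f_\de}u\to T_\f u$ uniformly on compact subsets of $\Omega$. Hence $\widetilde E\ge E-A\mathbf 1_O-o(1)$ on every such set. The function $E-A\mathbf 1_O$ has a positive lower bound on each compact subset of $\Omega$, and $\widetilde E=\tau$ off the image of $\widetilde\f$. In Case~B this proves that the new element is regular for small $\de$.

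In Case~D we must also look near $w=0$. Choose $\rho_1<\frac12$ so that $\f$ is injective near $\rho_1\cD$. Then choose $\rho_0>0$ so that $|\f|\ge2\rho_0$ on $\cD\setminus\rho_1\D$ and $O$ does not meet $2\rho_0\D$. For small $\de$, a point $w\in\rho_0\D$ has at most one preimage in $\cD$ under $\f_\de$, and it lies in $\rho_1\D$. By Lemma~\ref{lem-amp}(iv), $w$ has at most one preimage $z\in\cD$ under $\widetilde\f$, counting multiplicity. In particular, $\widetilde\f$ has a simple zero at $0$ and no other zero in $\cD$.

For $w\ne0$ the Schwarz lemma gives $|z|>|w|$, since $\widetilde\f$ is not a rotation. As $\om$ is strictly decreasing, $\widetilde E(w)>0$. The region $|w|\ge\rho_0$ is treated as in Case~B, so the new element is regular.

It remains to estimate the mass. By Fatou's lemma, the part of the integral in \eqref{eq-new} over $\D\setminus Q_\de$ has lower limit at least $m$. The part over $Q_\de$ is at least $c_0A\int_{Q_\de}|\f_\de'|^2dA$. By Lemma~\ref{lem-disk}(ii), the last integral tends to $|b|^2$ times the area of the image of $\{|Z-R_1|<1\}$ under $1/(1+Z)$. This determines $c_*$.
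\end{proof}

\subsection{Isometries are generic}

\begin{proof}[Proof of Theorems~\ref{thm-berg} and~\ref{thm-dir}]
\emph{Step 1: regular elements are dense in $\cc$.} Let $\f_r(z)=\f(rz)$, where $r<1$ is such that $\f'\ne0$ on $r\T$. In Case~B put $F_r(z)=r^{3/p}F(rz)$. The corresponding function \eqref{eq-gu} satisfies $u_r(z)=r\,g(rz)\,\om(z)\le r\,u(rz)$, so $T_{\f_r}u_r\le r\tau$ everywhere in $\Omega$. In Case~D, for $w\in\Omega$,
$$
T_{\f_r}\om(w)=\sum_{\f(x)=w,\ |x|<r}\om(x/r)<\om(w)\,,
$$
because $\om$ is strictly decreasing and $T_\f\om\le\om$ everywhere in $\Omega$. These elements are regular, and they converge to the given one as $r\to1$.

\smallskip
\emph{Step 2: near any regular element of mass $m$ there are regular elements whose mass $\widetilde m$ satisfies}
\begin{equation}\label{eq-gain}
m_0-\widetilde m\le(1-c_*/10)(m_0-m)\,.
\end{equation}
The deficit $E$ is positive and continuous, with integral $m_0-m$. By Vitali's covering theorem, there are finitely many disjoint closed disks $D_i\subset\Omega$, of radii $r_i$, and numbers $0<A_i<\min_{D_i}E$ such that
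$$
\sum_iA_ir_i^2\ge(m_0-m)/2\,.
$$
We treat these disks one at a time, using Lemma~\ref{lem-step} with $X=\bigcup_iD_i$.

Join a point of the current curve $\f(\T)$ to the center of $D_i$ by a polygonal line in $\Omega$. Make its sides so short that the closed disks having them as diameters lie in $\Omega$. Apply the lemma with $A=0$ once for each side, starting each time from the point just reached. This brings a point $c$ of the boundary curve within $r_i/4$ of the center of $D_i$. Then apply the lemma at $c$ with $|b|=r_i/2$, with $A=A_i$, and with $O$ the interior of $D_i$.

The disks are disjoint and each error $\eta$ is at our disposal. So we can keep the deficit above $A_j$ on every disk $D_j$ not yet treated, and we can keep all the elements as close as we wish to the initial one. Up to an arbitrarily small error, the total gain in mass is at least $\frac14c_*\sum A_ir_i^2\ge\frac18c_*(m_0-m)$. This proves \eqref{eq-gain}.

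\smallskip
\emph{Step 3: $\cc$ is a Baire space.} Suppose that elements of $\cc$ converge to $(F,\f)$, with $F\not\equiv0$ in Case~B and $\f'(0)\ne0$ in Case~D. By Fatou's lemma,
$$
\int_\D(h\circ\f)\,|F|^p\om\,dA\le\int_\Omega h\,\tau\,dA\,,\qquad0\le h\in C_c(\C)\,.
$$
So $\f$ is non-constant and $T_\f u\le\tau$ almost everywhere. By Hurwitz's theorem, $\f(\D)\subset\Omega$ in Case~B, while in Case~D the map $\f$ sends $\D$ into $\D$ and vanishes only at $0$. Thus the limit belongs to $\cc$. It follows that $\cc$ is relatively open in its closure, which is a complete metric space.

\smallskip
\emph{Step 4: conclusion.} The mass is lower semicontinuous, by Fatou's lemma. So the sets $\{m>m_0-1/n\}$ are open in $\cc$. They are dense by Step~1 and repeated use of Step~2. Their intersection $\{m=m_0\}$ is exactly the set of isometries, and it is a dense $G_\de$ by Step~3.

In Case~D, a univalent $\f$ fixing $0$ belongs to $\cc$, since $|\f^{-1}(w)|\ge|w|$ and $\om$ is decreasing. In Case~B, every analytic map of $\D$ into $\Omega$ is a limit of non-constant maps $\f$ that are analytic near $\cD$ and satisfy $\f(\cD)\subset\Omega$. For such $\f$ take $F=\e(\f')^n$, with $n$ an integer such that $np\ge2$. Then $T_\f u$ is bounded by a constant times $\e^p$ and vanishes off $\f(\cD)$. So $(F,\f)\in\cc$ for small $\e>0$. The last assertion of Theorem~\ref{thm-berg} follows.
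\end{proof}

\subsection{The standard spaces}

\begin{proof}[Proof of Theorem~\ref{thm-main} and Corollary~\ref{cor-banach}]
Part (a) of the theorem follows from Theorem~\ref{thm-rigid}(a), with the converse given by \cite{L}. Part (b) is Theorem~\ref{thm-berg} with $\Omega=\D$ and $\tau=\om$. Part (c) is Theorem~\ref{thm-dir} for the weight \eqref{eq-Hg}.

We now exhibit non-surjective isometries in the remaining ranges.

Let $\alpha>0$. By Theorem~\ref{thm-berg} and Hurwitz's theorem, there is an isometric WCO on $A^p_\alpha$ whose symbol $\f$ is so close to $z^2/2$ that it is not univalent. The functions $1$ and $z$ cannot both lie in its range, since otherwise $z$ would be a function of $\f$.

Let $\alpha=0$. Take a conformal map $\f$ of $\D$ onto $\D\setminus[0,1)$ and $F=(\f')^{2/p}$. This gives an isometry of $A^p_0$ whose range does not contain $F\sqrt\f$.

Taking $p=2$, these examples cover $\g\ge2$. For $\g=1$ the operator $C_{z^2}$ is a non-unitary isometry. For $\g<1$, take an isometric $C_\f$ with $\f$ close to $z/2$. Then $\f$ is not an automorphism, so $C_\f$ is not unitary by \cite{L}. This proves the theorem.

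Finally, Kolaski's theorem \cite[Theorem~1]{K} states that, for $1\le p<\infty$ and $p\ne2$, every linear isometry of $A^p_\alpha$ into itself is a WCO with analytic symbols. So the corollary follows from Theorem~\ref{thm-rigid}(a) and the examples just given.
\end{proof}

\section{Final remarks}
Our results do not classify the isometric WCOs on every weighted Hardy space, and such a classification cannot depend only on the size of the norm. Let $1<\g<2$ and give $\ch_\g$ the equivalent norm with $\|z^n\|^2=(n+1)^{1-\g}$. Then $f\mapsto2^{(\g-1)/2}zf(z^2)$ is a non-unitary isometry, whereas for the original norm there is no such WCO. It would be interesting to know exactly which Bergman weights tending to infinity at the boundary are rigid. We have also not treated weights that decay faster than (B) allows.

The same question can be asked in the unit ball, where the co-isometric WCOs are described in \cite{L,HT}. Our construction of isometries uses one-variable tools, and we do not know for which $\g$ the spaces $\ch_\g$ of the ball, in particular the Drury--Arveson space, admit non-unitary isometric WCOs.

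\end{document}
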